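# Weighted leaf counting: a short proof that SAT oracles do not speed up approximate counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Chakraborty, Kumar and Meel proved that approximately counting the solutions of an $n$-variable formula takes $\Omega(\log n/\log\log n)$ queries to a SAT oracle, even if the oracle returns a uniformly random solution. We give a one-page proof. It counts the nodes of the decision tree with suitable weights, and its only tool is Chebyshev's inequality. For all $\varepsilon,\delta\in(0,1)$ it gives the lower bound $\log_3((1-\delta)n)-2$, which has the optimal order in $n$.

## 1. Introduction

### The model

We use the query model of Stockmeyer [9], as in [4]. Logarithms are in base 2 unless stated otherwise.

A formula $\phi$ on $n$ variables has an unknown solution set $S\subseteq\{0,1\}^n$. The algorithm accesses $\phi$ only through queries $\phi\wedge\psi_A$, where $\psi_A$ is a formula of any size whose solution set is $A\subseteq\{0,1\}^n$. We call this *querying $A$*. There are three oracles.

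- The **NP oracle** says whether $A\cap S$ is empty.
- The **SAT oracle** returns an arbitrary point of $A\cap S$, or $\bot$ if there is none.
- The **SAT-Sample oracle** returns a uniformly random point of $A\cap S$, using fresh randomness, or $\bot$ if there is none.

Algorithms may be randomized, adaptive and computationally unbounded. An *$\alpha$-approximation* is a number in $[\,|S|/\alpha,\ \alpha|S|\,]$. The $(\varepsilon,\delta)$-counting problem asks for a $(1+\varepsilon)$-approximation with probability at least $1-\delta$.

Uniform sampling is one legal behaviour of a SAT oracle. Hence every lower bound for SAT-Sample also holds for the SAT oracle.

### Previous results

Stockmeyer [9] proved that $\Omega(\log n)$ NP queries are necessary: a binary tree of depth $q$ has at most $2^q$ leaves, and $\Omega(n)$ different outputs are needed. This count fails for samples, since one query can have exponentially many answers. Ron and Tsur [8] conjectured that samples nevertheless give no significant speedup.

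Chakraborty, Chakraborty, Kumar and Meel [4] proved the bound $\Omega(\log n/\log\log n)$. They state it for the SAT oracle with any $\varepsilon,\delta\in(0,1)$, and for SAT-Sample with $\varepsilon<1/2$ and $\delta\le 1/6$. Their proof has three stages:

1. a reduction to "semi-oblivious" algorithms;
2. concentration for every atom of the query sets, throughout a tree with $2^{O(q^2)}$ nodes;
3. estimates of conditional mutual information, followed by Fano's inequality.

There are related bounds for conditional sampling from a distribution on $N=2^n$ points.

- Chakraborty, Kumar and Meel [5] proved $\Omega(\log\log N)$ for estimating the support size. Their hard distributions are far from uniform on their supports, so this does not cover SAT-Sample.
- Chakraborty, Chakraborty and Kumar [3] proved $\tilde\Omega(\log\log N)$ for equivalence testing and related problems. They use the core-adaptive testers of [6] and an auxiliary oracle.
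- Adar, Fischer and Levi [1] proved $\Omega(\log\log N)$ for estimating the mass of a sampled point. Their hard distributions are uniform on random sets of unknown density, and for these, estimating a mass is the same as counting. The order $\Omega(\log n)$ should therefore be credited to them. Their proof, the closest to ours that I know, reduces from binary search through two further oracle models, a "uniform" one and a "leaking" one.

### What is new

The contribution is a short, direct proof of the following explicit bound.

> **Theorem 1.** Let $n\ge1$, $\alpha\ge1$ and $\delta\in(0,1)$. Suppose an algorithm makes at most $q$ SAT-Sample queries and, for every $S\subseteq\{0,1\}^n$, outputs an $\alpha$-approximation with probability at least $1-\delta$. Then
> $$(1-\delta)\,n\ \le\ (7+2\log\alpha)\,3^q .$$
> In particular, for all $\varepsilon,\delta\in(0,1)$, the $(\varepsilon,\delta)$-counting problem requires at least $\log_3((1-\delta)n)-2$ queries to a SAT-Sample oracle or to a SAT oracle.

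This contains both theorems of [4], without the $\log\log n$ loss. The proof needs no normal form for algorithms, no atoms, no information theory and no auxiliary oracle.

It also never has to show that two distributions are close. A one-sided bound that loses a constant factor per query is enough. The idea is as follows. If $S$ is random with density $p$, an unseen point of $A$ lies in $S$ with probability $p$, and is then returned with probability about $1/(p|A|)$. The unknown $p$ cancels. So all the new answers to a query can be counted together as a constant number of branches, and Stockmeyer's count applies again.

Several ingredients are borrowed. Random sets of unknown density are the hard inputs in [1, 4]. The distinction between new and repeated samples appears in [4, 6]. Fixing a transcript and then averaging over the input is a familiar device, for example in Patarin's H-coefficient technique [7].

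## 2. Proof of Theorem 1

A sum $X$ of pairwise independent $0/1$ variables with mean $\mu>0$ has variance at most $\mu$. Chebyshev's inequality therefore gives
$$\Pr\big[\,|X-\mu|>\mu/2\,\big]\le 4/\mu. \tag{1}$$

**The inputs.** Put $N=2^n$, and let $p$ range over the $n$ values $1,\frac12,\dots,\frac2N$. Under $\Pr_p$, each point belongs to $S$ independently with probability $p$. By assumption,
$$\sum_p {\Pr}_p[\text{success}]\ \ge\ (1-\delta)n. \tag{2}$$
By averaging, fix the algorithm's coins so that (2) still holds. The oracle remains random. Add dummy queries so that exactly $q$ are made.

The algorithm is now a tree of depth $q$. An internal node $v$ has a query $A_v$ and one child for each answer in $A_v\cup\{\bot\}$. A leaf $v$ has an output $e_v$. Let $K_v$ be the set of points that appear as answers on the path from the root to $v$.

**The weights.** Give the edges leaving a node $u$ the following weights.

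| Answer | Weight |
|---|---|
| a new point, in $A_u\setminus K_u$ | $2/\lvert A_u\rvert$ |
| a repeated point, in $A_u\cap K_u$ | $1/\lvert A_u\cap K_u\rvert$ |
| $\bot$ | $1$ if $A_u\cap K_u=\emptyset$, and $0$ otherwise |

The first row contributes at most 2 in total, and the other two rows together contribute 1. Let $w(v)$ be the product of the weights on the path to $v$. It does not depend on $p$. The nodes at depth $t$ have total weight at most $3^t$, so
$$\sum_{v\text{ leaf}}w(v)\le 3^q,\qquad \sum_{v\text{ internal}}w(v)\le\frac{3^q-1}{2}. \tag{3}$$

Given $p$ and $S$, call a set $A$ *thin* if $0<|A\cap S|<p|A|/2$. Let $R_v$ be the event that the run reaches $v$ and no query made before reaching $v$ is thin.

**Lemma.** For every $p$, every node $v$, and every event $E$ determined by $S$,
$${\Pr}_p[R_v\text{ and }E]\ \le\ w(v)\,{\Pr}_p[E\mid K_v\subseteq S].$$

*Proof.* Fix $S$. The event $R_v$ is impossible unless $K_v\subseteq S$ and no query above $v$ is thin. Suppose both conditions hold. At each node $u$ above $v$, consider the probability that the oracle gives the answer leading towards $v$.

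- For a new point it is $1/|A_u\cap S|\le 2/(p|A_u|)$, because $A_u$ meets $S$ and is not thin.
- For a repeated point it is $1/|A_u\cap S|\le 1/|A_u\cap K_u|$, because $K_u\subseteq S$.
- For $\bot$ it is at most 1, and it is 0 if $A_u$ meets $K_u$.

So each probability is at most the weight of its edge, with an extra factor $1/p$ for each of the $|K_v|$ new points. Thus, for every $S$,
$$\Pr[R_v\mid S]\ \le\ w(v)\,p^{-|K_v|}\,\mathbf 1[K_v\subseteq S].$$
Multiply by the indicator of $E$, average over $S$, and use $p^{|K_v|}=\Pr_p[K_v\subseteq S]$. ∎

**The count.** Every successful run falls into at least one of three cases. We bound the probability of each case, summed over $p$.

*(a) The size of $S$ is atypical: $\big||S|-pN\big|>pN/2$.* By (1), this case contributes at most
$$\sum_p \frac4{pN}\le 2+1+\tfrac12+\dots=4.$$

*(b) Some query is thin.* If the first thin query is made at $v$, then $R_v$ holds and $A_v$ is thin. By definition, $A_v$ can be thin only if $p|A_v|>2$.

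Conditioned on $K_v\subseteq S$, the variable $|A_v\cap S|$ is a sum of independent $0/1$ variables with mean $\mu\ge p|A_v|$. Thinness makes it smaller than $\mu/2$. So the Lemma and (1) give
$$\sum_p{\Pr}_p[R_v\text{ and }A_v\text{ is thin}]\ \le\ w(v)\sum_{p:\ p|A_v|>2}\frac{4}{p|A_v|}\ \le\ 4\,w(v).$$
Summing over internal nodes with (3), this case contributes at most $2(3^q-1)$.

*(c) The run succeeds, and neither (a) nor (b) occurs.* Then $R_v$ holds for the leaf $v$ that is reached. Since $e_v$ is an $\alpha$-approximation and $pN/2\le|S|\le 3pN/2$,
$$\frac{2e_v}{3\alpha}\le pN\le 2\alpha e_v .$$
For a given leaf, at most $1+\log(3\alpha^2)\le 3+2\log\alpha$ values of $p$ satisfy this. For each of them, the Lemma with $E$ the sure event gives $\Pr_p[R_v]\le w(v)$. By (3), this case contributes at most $(3+2\log\alpha)3^q$.

Adding the three cases and using (2),
$$(1-\delta)n\ \le\ 4+2(3^q-1)+(3+2\log\alpha)3^q\ \le\ (7+2\log\alpha)3^q .$$
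For $\alpha=1+\varepsilon\le2$, the right side is at most $3^{q+2}$. This proves Theorem 1. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1 Succinct hard instances

The proof uses only two facts about $S$, both for sets $K$ of at most $q$ points:

- $\Pr_p[K\subseteq S]=p^{|K|}$;
- given $K\subseteq S$, the other points belong to $S$ pairwise independently, each with probability $p$.

Both follow from $(q+2)$-wise independence. For $p=2^{-\ell}$ we may therefore take $S=h^{-1}(0^\ell)$, where $h:\{0,1\}^n\to\{0,1\}^\ell$ is drawn from a $(q+2)$-wise independent hash family.

The theorem is trivial for $q>\log n$, so $O(\log n)$-wise independence suffices. Hence the bound holds even for algorithms that need only be correct on succinct hash-defined inputs of the kind used in [4].

### 3.2 The leading constant

Moving the threshold for thinness turns the base 3 into 2.

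> **Theorem 2.** Under the hypotheses of Theorem 1, if $q\ge1$ then
> $$(1-\delta)n\le 2^{q+2}\big(4+\log\alpha+\log(q+1)\big).$$
> Hence $q\ge\log n-\log\log\log n-O(1)$ for fixed $\alpha$ and $\delta$.

*Proof.* Call $A$ thin if $0<|A\cap S|<\frac{q}{q+1}\,p|A|$, and give each new point the weight $(1+1/q)/|A_u|$. The Lemma holds with the same proof. The edges leaving a node now have total weight at most $2+1/q$. So both sums in (3) are at most $(2+1/q)^q\le2^{q+1}$.

In case (b), thinness requires $p|A_v|>1$. By Chebyshev's inequality, its probability given $K_v\subseteq S$ is at most $\min\{1,(q+1)^2/(p|A_v|)\}$. At most $1+2\log(q+1)$ values of $p$ satisfy $1<p|A_v|\le(q+1)^2$. The larger values of $p$ contribute a geometric series with sum at most 2.

Cases (a) and (c) are handled as before. Altogether,
$$(1-\delta)n\le 4+2^{q+1}\big(3+2\log(q+1)\big)+2^{q+1}(3+2\log\alpha),$$
which implies the stated inequality. For the last assertion, we may assume $q\le\log n$, and then $\log(q+1)=O(\log\log n)$. ∎

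Bshouty et al. [2] give a randomized algorithm that estimates the size of a subset of an $N$-point universe within a factor $1\pm\varepsilon$, with probability at least $1-\delta$. It makes $\log\log N+O_{\varepsilon,\delta}(1)$ emptiness queries in the worst case. In our model these are $\log n+O_{\varepsilon,\delta}(1)$ NP queries. So, for fixed $\varepsilon$ and $\delta$, a SAT-Sample oracle saves at most an additive $\log\log\log n+O(1)$ queries over an NP oracle.

### 3.3 Auxiliary variables

In the formal model of [4], and in ours, the queries use the same $n$ variables as $\phi$. An informal note in [4] discusses auxiliary variables. Suppose that queries $\phi(x)\wedge\psi(x,y)$ are allowed, where $\phi$ is known not to depend on $y$. Then the two oracles behave differently.

**For the SAT oracle the lower bound survives.** For $0\le j\le n$, let $S_j$ consist of the lexicographically first $2^j$ points. (Initial segments are also the hard inputs in [2, 5].) Let the oracle return the lexicographically first solution $(x,y)$, comparing $x$ first.

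On these inputs, the answer is either the first solution of $\psi$ or $\bot$. So a deterministic algorithm reaches at most $2^q$ leaves. Each output is an $\alpha$-approximation for at most $1+2\log\alpha$ values of $j$. Averaging over the algorithm's coins gives
$$(1-\delta)(n+1)\le(1+2\log\alpha)\,2^q,$$
for any number of auxiliary variables.

**For SAT-Sample, Theorem 1 cannot be extended in this way.** One query with $O(n)$ auxiliary variables already gives a constant-factor approximation. For $0\le j\le n$, let $B_j$ contain each point independently with probability $2^{-j}$. Query the triples $(x,j,z)$ with $x\in B_j$ and $z\in\{1,\dots,4^j\}$. Output $2^j$ for the returned triple, or 0 if the answer is $\bot$.

The output is correct when $S$ is empty. Otherwise let $2^d\le|S|<2^{d+1}$, and let $c\ge1$ be an integer. Level $j$ contains $4^j|B_j\cap S|$ solutions, and level 0 is never empty.

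- The levels $j>d+c$ are all empty, except with probability at most $2^{1-c}$.
- Levels $j\le d-4c$ exist only if $d\ge4c$. In that case, level $d-c$ contains at least $4^{d-c}$ solutions, except with probability at most $e^{-2^c}$. The levels $j\le d-4c$ together contain at most $4^{d-2c+1}$ solutions in expectation. So one of them is returned with probability at most $e^{-2^c}+4^{1-c}$.

Hence the returned level satisfies $d-4c<j\le d+c$ with probability $1-O(2^{-c})$.
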